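\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}{Question}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Discussion}[Theorem]{Discussion}
\numberwithin{equation}{Theorem}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\oB}{\overline{B}}

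\begin{document}
\title[Non-existence of coherent big Cohen-Macaulay algebras]
{Non-existence of coherent big Cohen-Macaulay algebras with applications to the localization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct complete normal local domains that have no coherent big Cohen-Macaulay algebra, in equal characteristic zero, in prime characteristic and in mixed characteristic. This answers a question of Shimomoto. The construction also shows that, in any characteristic, no theory of closure defined by big Cohen-Macaulay algebras can both commute with localization and be determined by ideals of finite colength. As a further application, tight closure in characteristic zero does not commute with localization.
\end{abstract}

\section{Introduction}

Rings in this paper are commutative with identity. Every Noetherian local ring has a big Cohen-Macaulay algebra, by theorems of Hochster and Huneke~\cite{HH1} and Andr\'e~\cite{An}. One cannot always choose this algebra to be Noetherian. The natural substitute is to ask that it be \textit{coherent}, which means that the relations among finitely many of its elements are always finitely generated. The following problem is due to Shimomoto, and is recorded in (\cite{Pa}, Question 4.6).

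\begin{Problem}
Does every Noetherian local domain have a coherent big Cohen-Macaulay algebra?
\end{Problem}

The interest in coherence comes from tight closure theory. Aberbach and Hochster~\cite{AH} observed that coherence of the absolute integral closure $R^{+}$ would identify tight closure with plus closure, and so would make it commute with localization. They also proved that $R^{+}$ is usually not coherent, and Patankar~\cite{Pa} obtained similar results outside prime characteristic. Shimomoto~\cite{Sh} studied the $F$-coherent rings, those with coherent perfect closure. He showed that tight closure commutes with localization in them and that, under a mild hypothesis, their perfect closures are big Cohen-Macaulay algebras. See~\cite{As} and~\cite{Si} for recent work on this class. These results concern particular algebras, whereas the problem allows all algebras, including those that are neither reduced nor integral over the given ring. We show that the answer is negative.

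\begin{MainTheorem}
\label{main-1}
Let $X$ be a smooth connected projective variety of dimension at least two over an algebraically closed field of any characteristic. Suppose that $X$ has a non-constant morphism to an abelian variety, and let $S=\bigoplus_{i \ge 0}H^{0}(X,L^{i})$ for an ample line bundle $L$.
\begin{enumerate}
\item[$\mathrm{(1)}$]
Neither the localization of $S[y_{1},y_{2}]$ at its homogeneous maximal ideal, nor the completion of that local ring, has a coherent big Cohen-Macaulay algebra.
\item[$\mathrm{(2)}$]
If $B$ is any big Cohen-Macaulay algebra over $S_{S_{+}}$, then the polynomial ring $B[t]$ is not coherent.
\end{enumerate}
\end{MainTheorem}

Part (1) gives counterexamples in every dimension $\ge 5$ in equal characteristic, and in every dimension $\ge 6$ in mixed characteristic. We do not settle dimensions three and four. Part (2) does apply in dimension three, the least dimension in which such a statement can hold.

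The closest earlier result is Bhatt's theorem~\cite{Bh1} that rings such as cones over abelian surfaces in prime characteristic have no \textit{module-finite} Cohen-Macaulay algebra. In characteristic zero this is a classical consequence of the trace map. Those arguments depend on finiteness. Our result is also different from the recently announced failure of the small Cohen-Macaulay module conjecture~\cite{OA}. Indeed, our simplest examples have small Cohen-Macaulay modules.

Brenner and Monsky~\cite{BM} proved that tight closure does not commute with localization in characteristic two. One might hope to repair this by a better choice of big Cohen-Macaulay algebras. The second theorem gives a single example that obstructs all choices.

\begin{MainTheorem}
\label{main-2}
In each of equal characteristic zero, characteristic $p$ and mixed characteristic $(0,p)$, there are an excellent normal local domain $A$, a prime $\fp$, an ideal $I$ and an element $z \in A$ with the following properties.
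\begin{enumerate}
\item[$\mathrm{(1)}$]
$z \in (I+\fp^{j})B'$ for all $j>0$ and every big Cohen-Macaulay $A_{\fp}$-algebra $B'$.
\item[$\mathrm{(2)}$]
$z \notin IB_{\fp}$ for every big Cohen-Macaulay $A$-algebra $B$.
\end{enumerate}
\end{MainTheorem}

The proofs use a family of line bundles on $X$, parametrized by a projective curve and containing the trivial bundle. Over a big Cohen-Macaulay algebra, the trivialization of the special member lifts to every infinitesimal order. This is Grothendieck's argument for the local Lefschetz theorem (\cite{Gr}, Expos\'e XI). Coherence turns the infinitesimal liftings into an actual section with poles of bounded order along the parameter curve. The main point is Theorem~\ref{order}, which shows that no big Cohen-Macaulay algebra has such a section. It combines the Hodge index theorem, a form of the base point free pencil trick, and a valuation. Valuations were played against finite generation in~\cite{AH} and~\cite{Sh}, and curved cones of divisors were brought into Hilbert-Kunz theory by Brenner~\cite{Br}. The Frobenius map is not used in the proof of either main theorem.

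\section{Preliminaries on big Cohen-Macaulay algebras}

Let $(A,\fm)$ be a Noetherian local ring. An $A$-algebra $B$ is \textit{big Cohen-Macaulay} if $\fm B \ne B$ and some system of parameters of $A$ is a regular sequence on $B$. It is \textit{balanced} if this holds for every system of parameters.

We refer to (\cite{Glaz}, Chapters 2 and 4) for the following facts. Coherence passes to localizations, to quotients by finitely generated ideals, and to algebras that are free of finite rank. Over a coherent ring, the colon of two finitely generated ideals is finitely generated, and so is each homology module of a complex of finite free modules.

\begin{Lemma}
\label{balanced}
Let $B$ be a big Cohen-Macaulay algebra over $(A,\fm)$.
\begin{enumerate}
\item[$\mathrm{(1)}$]
The $\fm$-adic completion of $B$ is a balanced big Cohen-Macaulay algebra.
\item[$\mathrm{(2)}$]
If $A$ is regular and $B$ is balanced, then $B$ is flat over $A$.
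\item[$\mathrm{(3)}$]
If $B$ is coherent and $\fn$ is a maximal ideal containing $\fm B$, then $B_{\fn}$ is a coherent balanced big Cohen-Macaulay algebra.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(1)$ and $(2)$, see (\cite{BH}, Corollary 8.5.3) and (\cite{HH1}, 6.7). For $(3)$, Koszul grade depends only on the radical of an ideal (\cite{BH}, Section 9.1). Hence the Koszul complex of any system of parameters $a_{1},\ldots,a_{r}$ is acyclic on $B_{\fn}$. The modules $H_{i}(a_{1},\ldots,a_{j};B_{\fn})$ are finitely generated over $B_{\fn}$. The long exact sequence of Koszul homology and Nakayama's lemma show, by descending induction on $j$, that they vanish for $i>0$. Thus the sequence is regular.
\end{proof}

\begin{Lemma}
\label{valuation}
Let $y$ be an element of a ring $B$ that is neither a unit nor a zero divisor. Then there is a homomorphism from $B$ to a valuation domain of rank one under which $y$ maps to a non-zero non-unit.
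\end{Lemma}

\begin{proof}
Choose a maximal ideal $\fn$ containing $y$ and a minimal prime $\fq \subseteq \fn$. Then $y \notin \fq$. Let $V'$ be a valuation domain dominating $(B/\fq)_{\fn}$. The localization of $V'/\bigcap_{j}y^{j}V'$ at the radical of $(y)$ has the required properties.
\end{proof}

\section{Coherent big Cohen-Macaulay algebras}

We first fix the rings, the ideal and the element that are used in the rest of the paper.

\begin{Discussion}
\label{rings}
Let $k$ be an algebraically closed field and let $X$ be a smooth connected projective variety of dimension $n \ge 2$ over $k$. Let $\alpha:X \to G$ be a non-constant morphism to an abelian variety, and let $L$ and $\Theta$ be very ample line bundles on $X$ and $G$. Choose sections $\ux=x_{1},\ldots,x_{n+1}$ of $L$ without common zeros such that $x_{3},\ldots,x_{n+1}$ cut out a smooth connected curve $C \subseteq X$. Since $\alpha^{*}\Theta$ is represented by a non-zero effective divisor, its degree $\beta$ on $C$ is positive. Fix a point $o \in C$, and translate $\alpha$ so that $\alpha(o)=0$. Put
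$$
S=\bigoplus_{i \ge 0}H^{0}(X,L^{i}), \qquad S'=\bigoplus_{j \ge 0}H^{0}(C,\cO_{C}(jo)), \qquad R=S \otimes_{k} S'.
$$
Let $s \in S'_{1}$ be the canonical section, whose divisor is $o$, and let $y \in S'_{d}$, for some $d>0$, be a section that does not vanish at $o$. Then $R$ is a bigraded normal domain of dimension $n+3$, and it is module-finite over the polynomial ring
$$
T=k[\ux,s,y].
$$
We write $\fm$ for the homogeneous maximal ideal of $R$. The ideal $\fp=S_{+}R+sR$ is prime, because $sS'$ is spanned by the sections vanishing at $o$. It is the radical of $(\ux,s)R$, and $\dim R/\fp=1$.

Write $\cO(i,j)=L^{i} \boxtimes \cO_{C}(jo)$. The open set
$$
U=\Spec R \setminus \big(V(\ux) \cup V(s,y)\big)
$$
is a $\mathbb{G}_{m}^{2}$-torsor over $X \times C$, on which all the $\cO(i,j)$ are canonically trivial. For an $R$-algebra $B$, let $U_{B} \subseteq \Spec B$ be the inverse image of $U$. We use the same letter for a sheaf $\cF$ on $X \times C$ and for its pullbacks. Thus a section of $\cF(i,j)$ on $X \times C$ gives a section of $\cF$ on $U_{B}$.
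\end{Discussion}

\begin{Discussion}
\label{ideal}
Let $\alpha_{1},\alpha_{2}:X \times C \to G$ be the maps induced by $\alpha$ on the two factors, and let
$$
P=(\alpha_{1}+\alpha_{2})^{*}\Theta \otimes \alpha_{1}^{*}\Theta^{-1} \otimes \alpha_{2}^{*}\Theta^{-1}.
$$
This line bundle is algebraically trivial on the fibers of both projections. It is trivial on $X \times \{o\}$, and we fix a trivializing section $\varepsilon$ there. Let $\eta$ be the generic point of $C \times \{o\}$.

Choose $i_{0},j_{0}$ so that both $P(i_{0},dj_{0})$ and $P^{-1}(i_{0},dj_{0})$ are very ample. Take a non-zero section $p_{0}$ of the first. Take sections $p_{1},p_{2}$ of the second whose common zeros have codimension two, with $p_{1}(\eta) \ne 0$. Set
$$
f_{1}=p_{0}p_{1}, \qquad f_{2}=p_{0}p_{2}, \qquad I=(f_{1},f_{2}) \subseteq R.
$$
For $l=1,2$ there is an element $h_{l} \in S_{i_{0}}y^{j_{0}}$ that agrees with $\varepsilon p_{l}$ on $X \times \{o\}$. Then $h_{2}f_{1}-h_{1}f_{2}$ vanishes on $X \times \{o\}$, so we may define $z \in R$ by
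\begin{equation}
\label{def-z}
sz=h_{2}f_{1}-h_{1}f_{2}.
\end{equation}
\end{Discussion}

\begin{Definition}
An $R$-algebra $B$ is \textit{admissible} if it is flat over $T$ and $\fm B \ne B$.
\end{Definition}

By Lemma~\ref{balanced}(2), every balanced big Cohen-Macaulay $R_{\fm}$-algebra is admissible.

\begin{Lemma}
\label{syzygy}
Let $B$ be an $R$-algebra that is flat over $T$. Then the sequence $0 \to P \to \cO^{\oplus 2} \to \cO$, with maps $\sigma \mapsto (\sigma p_{1},\sigma p_{2})$ and $(c_{1},c_{2}) \mapsto c_{2}f_{1}-c_{1}f_{2}$, is exact on $U_{B}$.
\end{Lemma}

\begin{proof}
Since $R$ is module-finite over $T$, some non-zero element of $T$ vanishes on the zero locus of $p_{0}p_{1}$ in $U$. Hence $p_{0}$ and $p_{1}$ are non-zero divisors on $U_{B}$. Likewise, some regular sequence $t_{1},t_{2}$ in $T$ vanishes on the common zeros of $p_{1}$ and $p_{2}$. If $c_{2}f_{1}=c_{1}f_{2}$ on an affine open subset of $U_{B}$, then $c_{2}p_{1}=c_{1}p_{2}$. So $c_{1}/p_{1}$ and $c_{2}/p_{2}$ glue to a section $\sigma$ of $P$ outside $V(t_{1},t_{2})$. By flatness, $t_{1},t_{2}$ is a possibly improper regular sequence on the affine open set. Therefore $\sigma$ extends across $V(t_{1},t_{2})$, and the equations $\sigma p_{l}=c_{l}$ persist.
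\end{proof}

The next proposition is where the hypothesis $n \ge 2$ is needed.

\begin{Proposition}
\label{divisible}
There is an integer $\nu>0$ with the following property. Let $B$ be an $R_{y}$-algebra that is flat over $T$, and let
$$
H(B)=\big(IB:_{B}(x_{1}^{\nu},\ldots,x_{n+1}^{\nu})\big)/IB.
$$
Then $H(B)$ contains the class of $z$, and $s \cdot H(B)=H(B)$.
\end{Proposition}

\begin{proof}
Here $U_{B}=\Spec B \setminus V(\ux)$. Since $n+1 \ge 3$, flat base change from $T$ gives
$$
H^{0}(U_{B},\cO)=B, \qquad H^{1}(U_{B},\cO)=0, \qquad H^{1}(U_{B},\cO/s\cO)=0.
$$
Lemma~\ref{syzygy} then yields an isomorphism
$$
H^{1}(U_{B},P) \simeq \big(IB:_{B}(\ux)^{\infty}\big)/IB.
$$
The section $\varepsilon$ identifies $P/sP$ with $\cO/s\cO$. As $s$ is a non-zero divisor, multiplication by $s$ is surjective on $H^{1}(U_{B},P)$.

On the affine open set $D(x_{i}y) \subseteq U$, the function $1$ is a sum of products of a section of $P$ and a section of $P^{-1}$. After clearing denominators, multiplication by $(x_{i}y)^{\nu}$ on $P$ factors through a finite free sheaf on $U$, for some $\nu$ and all $i$. Thus $x_{i}^{\nu}$ kills $H^{1}(U_{B},P)$, and this module is $H(B)$.

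It remains to check that $z$ lies in $I$ locally on $U$. On an affine open subset, lift $\varepsilon$ to a section $\sigma$ of $P$ and write $\sigma p_{l}=h_{l}+sb_{l}$. Then
$$
0=\sigma p_{2}f_{1}-\sigma p_{1}f_{2}=s(z+b_{2}f_{1}-b_{1}f_{2}),
$$
and we may cancel $s$.
\end{proof}

We now turn to the obstruction, which comes from the surface $Z=C \times C \subseteq X \times C$.

\begin{Discussion}
\label{pencil}
Let $a,b$ be non-zero sections of a line bundle $D$ on $Z$. Let $\widetilde{Z} \subseteq Z \times \PP^{1}$ be the divisor $au_{1}=bu_{0}$, where $u_{0},u_{1}$ are homogeneous coordinates on $\PP^{1}$. For $m \ge 1$, let $\cG_{m}$ be the direct image on $Z$ of the pullback of $\cO_{\PP^{1}}(m)$ to $\widetilde{Z}$. The equation of $\widetilde{Z}$ gives an exact sequence
\begin{equation}
\label{resolution}
0 \longrightarrow (D^{-1})^{\oplus m} \longrightarrow \cO_{Z}^{\oplus (m+1)} \longrightarrow \cG_{m} \longrightarrow 0,
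\end{equation}
whose first map multiplies forms of degree $m-1$ by $au_{1}-bu_{0}$. The substitution $(u_{0},u_{1})=(a,b)$ defines a map $\cG_{m} \to D^{m}$. We denote it, and its twists, by $\rho \mapsto \overline{\rho}$.
\end{Discussion}

\begin{Lemma}
\label{sections}
For every integer $M>0$ there are an integer $e>0$ and data $D,a,b$ as above with the following properties, where $N=eM$ and $Q=P^{e}(1,dN)|_{Z}$.
\begin{enumerate}
\item[$\mathrm{(1)}$]
The divisor of $a$ is a smooth connected curve.
\item[$\mathrm{(2)}$]
For arbitrarily large $r$ there are $m \ge 1$ and $\rho \in H^{0}(Z,\cG_{m} \otimes Q^{-r})$ with $\overline{\rho}(\eta) \ne 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We compute intersection numbers on $Z$. The bundle $P$ has degree zero on the fibers of both projections, and degree $4\beta-2\beta>0$ on the diagonal. So the Hodge index theorem gives $(P \cdot P)<0$. By the theorem of the cube (\cite{Mu}, Section 6), the nef bundle $D_{j}=(\alpha_{1}+j\alpha_{2})^{*}\Theta$ is numerically equivalent to $\alpha_{1}^{*}\Theta+j^{2}\alpha_{2}^{*}\Theta+jP$. Consequently
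$$
\big(D_{j} \cdot P(0,dM)\big)=j(P \cdot P)+dM\beta,
$$
which is negative for large $j$. A nef class is a limit of ample rational classes, so there is a very ample $D$ with $(D \cdot P(0,dM))<0$. For large $e$ we get
$$
(D \cdot Q)=e\big(D \cdot P(0,dM)\big)+\big(D \cdot \cO(1,0)\big)<0.
$$

Choose $a$ whose divisor $Y$ is smooth and connected. Choose a closed point $\xi \in Y \cap (C \times \{o\})$, and then $b$ with $b(\xi) \ne 0$. The fiber of $\widetilde{Z} \to \PP^{1}$ over $(0:1)$ is $Y$, and $Q^{-1}$ is ample on it. Hence $Q^{-1}$ is ample over an affine neighborhood of $(0:1)$ (\cite{EGA}, Th\'eor\`eme 4.7.1). Some power $Q^{-r}$ therefore has a section over that neighborhood which does not vanish at $\xi$. After twisting by $\cO_{\PP^{1}}(m)$ for large $m$, it extends to a section $\rho$ on $\widetilde{Z}$, still not vanishing at $\xi$. Since $\widetilde{Z} \to Z$ is an isomorphism near $\xi$, we have $\overline{\rho}(\xi) \ne 0$, and thus $\overline{\rho}(\eta) \ne 0$. The powers of $\rho$ on $\widetilde{Z}$ give arbitrarily large $r$.
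\end{proof}

\begin{Discussion}
\label{weight}
Let $B$ be admissible and let $N>0$. Put
$$
\oB=B/(x_{1}-y^{N},x_{3},\ldots,x_{n+1})B.
$$
This ring is flat over $\overline{T}=k[x_{2},s,y]$, and $U_{\oB}$ maps to $Z$. Map $\overline{T}$ to the discrete valuation ring $V_{0}=k(t)[y]_{(y)}$ by $x_{2} \mapsto ty^{N}$ and $s \mapsto 0$. Then $\oB \otimes_{\overline{T}} V_{0}$ is flat over $V_{0}$. Its reduction modulo $y$ is $B/(\ux,s,y)B \otimes_{k} k(t)$, which is non-zero. By Lemma~\ref{valuation}, it maps to a valuation domain $V$ with fraction field $K$ and real valuation $v$ such that
$$
v(y)=1, \qquad v(x_{1})=v(x_{2})=N, \qquad v(s)=\infty.
$$
We call $v$ a \textit{valuation of weight $N$} on $B$.

The map $\Spec K \to \Spec \oB$ lands in $U_{\oB}$. Its image in $Z$ is $\eta$, because $s=0$ and $x_{2}/x_{1}=t$ in $K$. The residue field $k(\eta)$ is algebraic over $k(t)$, so it is contained in $V$. If $\cF$ is a line bundle on $Z$ and $\sigma \in H^{0}(U_{\oB},\cF)$, we can therefore define $v(\sigma) \in \mathbb{R} \cup \{\infty\}$ by expressing $\sigma$ at $\Spec K$ in any basis of $\cF \otimes k(\eta)$. This is additive on products and satisfies the ultrametric inequality. A section of $\cF$ on $Z$ has value $0$ if it does not vanish at $\eta$, and value $\infty$ otherwise. For $f \in S_{i}$, the function $f/x_{1}^{i}$ is regular at $\eta$. It follows that $v \ge N$ on $\fp B$.
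\end{Discussion}

\begin{Theorem}
\label{order}
Let $M>0$ be an integer, and let $N=eM$ be as in Lemma~\ref{sections}. Let $B$ be admissible and let $v$ be a valuation of weight $N$ on $B$. Then $v(\sigma) \ge M$ for every $\sigma \in H^{0}(U_{B},P)$.
\end{Theorem}

\begin{proof}
We keep the notation of Lemma~\ref{sections}, and we may assume that $v(\sigma)$ is finite. Write
$$
W=U_{\oB}=\Spec \oB \setminus V(y,x_{2}s).
$$
The elements $y,x_{2}s,x_{2}+s$ form a regular sequence in $\overline{T}$. By flat base change, $H^{0}(W,\cO)=\oB$, and $x_{2}+s$ is a non-zero divisor on $H^{1}(W,\cO)=H^{2}_{(y,x_{2}s)}(\overline{T}) \otimes_{\overline{T}} \oB$.

We check that (\ref{resolution}) remains exact on $W$. The inverse image in $U$ of the curve $a=0$ in $Z$ is an irreducible threefold, stable under $\mathbb{G}_{m}^{2}$. The function $x_{1}-y^{N}$ does not vanish identically on it, since $x_{1}$ and $y$ have only finitely many common zeros on $Z$. So its intersection with $V(x_{1}-y^{N})$ has dimension at most two, and some non-zero element of $\overline{T}$ vanishes on this intersection. Thus $a$ is a non-zero divisor on $W$, which proves exactness. Twisting by $D$, we get an exact sequence
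\begin{equation}
\label{boundary}
H^{0}(W,D)^{\oplus (m+1)} \longrightarrow H^{0}(W,\cG_{m} \otimes D) \xrightarrow{\ \partial\ } H^{1}(W,\cO)^{\oplus m}.
\end{equation}

Fix $\kappa>0$ so that $D^{-1}(\kappa,d\kappa)$ has degree greater than $2g(C)-2$ on the fibers of both projections of $Z$. Now take $r,m,\rho$ as in Lemma~\ref{sections}(2), and consider
\begin{align*}
\tau&=(x_{1}y)^{\kappa}x_{1}^{r}\rho \in H^{0}\big(Z,\cG_{m} \otimes P^{-er}(\kappa,d\kappa-drN)\big),\\
\tau'&=(x_{1}y)^{\kappa}y^{rN}\rho \in H^{0}\big(Z,\cG_{m} \otimes P^{-er}(\kappa-r,d\kappa)\big).
\end{align*}
Because $x_{1}=y^{N}$ in $\oB$, they give the \textit{same} section of $\cG_{m} \otimes P^{-er}$ on $W$.

The open sets $C_{s}$ and $C_{x_{2}}$ of $C$, where $s$ and $x_{2}$ respectively do not vanish, are affine. Recall that $P$ has degree zero on the fibers. By the choice of $\kappa$,
$$
H^{1}\big(C \times C_{s},D^{-1} \otimes P^{-er}(\kappa,d\kappa-drN)\big)=0.
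$$
So $\tau$ lifts over $C \times C_{s}$ through the surjection in the corresponding twist of (\ref{resolution}). In the same way, $\tau'$ lifts over $C_{x_{2}} \times C$. Clear denominators and pull back to $W$. We find that, for large $j$, both $s^{j}\tau$ and $x_{2}^{j}\tau=x_{2}^{j}\tau'$ lie in the image of $H^{0}(W,P^{-er})^{\oplus (m+1)}$.

Put $w=\sigma^{er}\tau \in H^{0}(W,\cG_{m})$, and let $\psi \in H^{0}(W,D)$ be arbitrary. By the last paragraph, $\partial(w\psi)$ is killed by $s^{j}$ and $x_{2}^{j}$, and hence by a power of $x_{2}+s$. Therefore $\partial(w\psi)=0$, and (\ref{boundary}) gives
\begin{equation}
\label{recursion}
\overline{w}\psi=\sum_{i=0}^{m}a^{i}b^{m-i}\psi_{i} \quad \text{with } \psi_{i} \in H^{0}(W,D).
\end{equation}

Let $\mu=\inf\{v(\psi)~|~\psi \in H^{0}(W,D)\}$. This number is finite. Indeed, $\mu \le 0$ because $D$ is globally generated on $Z$. For a lower bound, choose a section $\gamma$ of some twist $D^{-1}(i,di)$ on $Z$ that does not vanish at $\eta$. Then $v(\gamma)$ is finite, and $\gamma\psi \in \oB$ gives $v(\psi) \ge -v(\gamma)$. Now (\ref{recursion}) shows that $v(\overline{w})+v(\psi) \ge \mu$ for all $\psi$. Taking the infimum over $\psi$, we obtain $v(\overline{w}) \ge 0$.

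Finally, $x_{1}^{r}y^{rN}\overline{\rho}$ is a section of $D^{m} \otimes P^{-er}$ on $Z$ that does not vanish at $\eta$. Hence $\overline{\rho}$, as a section of $D^{m} \otimes P^{-er}$ on $W$, has value $-2rN$. Thus
$$
0 \le v(\overline{w})=er \cdot v(\sigma)+\kappa(N+1)-rN.
$$
The integer $\kappa$ does not depend on $r$. Dividing by $er$ and letting $r \to \infty$, we get $v(\sigma) \ge N/e=M$.
\end{proof}

\begin{Corollary}
\label{non-membership}
Let $B$ be admissible and let $g \in y^{c}+\fp B$ for some $c \ge 0$. Then $gz \notin IB$.
\end{Corollary}

\begin{proof}
Suppose that $gz=b_{1}f_{2}-b_{2}f_{1}$ with $b_{l} \in B$. By (\ref{def-z}),
$$
(gh_{2}+sb_{2})f_{1}=(gh_{1}+sb_{1})f_{2}.
$$
Lemma~\ref{syzygy} provides $\sigma \in H^{0}(U_{B},P)$ with $\sigma p_{1}=gh_{1}+sb_{1}$. Take $M>c$, and let $N$ and $v$ be as in Theorem~\ref{order}. At the point $\Spec K$ we have $s=0$, $h_{1}=\varepsilon p_{1}$ and $p_{1} \ne 0$, so that $\sigma=g\varepsilon$ there. Since $v \ge N>c$ on $\fp B$, it follows that $v(\sigma)=v(g)=c<M$. This contradicts Theorem~\ref{order}.
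\end{proof}

\begin{Theorem}
\label{non-coherent}
If $B$ is admissible, then the ideal $IB_{y}:(x_{1}^{\nu},\ldots,x_{n+1}^{\nu})$ of $B_{y}$ is not finitely generated. In particular, $B$ is not coherent.
\end{Theorem}

\begin{proof}
Otherwise $H(B_{y})$ is a finitely generated $B_{y}$-module. By Proposition~\ref{divisible} and Nakayama's lemma, it is killed by an element of $1+sB_{y}$. It contains the class of $z$, so $(y^{c}+sb)z \in IB$ for some $c \ge 0$ and $b \in B$. This contradicts Corollary~\ref{non-membership}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main-1}]
Suppose that $B$ is a counterexample to either assertion. Then $B$ is coherent. By Lemma~\ref{balanced}(3), we may localize $B$ and assume that it is balanced. We may then replace $S$ by a Veronese subring and assume that $L$ is very ample.

For $(1)$, identify $y_{1},y_{2}$ with $s,y$. Then $B$ is flat over $T$ by Lemma~\ref{balanced}(2). The two-dimensional normal graded ring $S'$ is finite free over $k[s,y]$. So $B \otimes_{k[s,y]} S'$ is a coherent admissible $R$-algebra, contrary to Theorem~\ref{non-coherent}.

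For $(2)$, the ring $B$ is flat over $k[\ux]$, so $B'=B \otimes_{k} S'$ is admissible. The degree zero part $\cO(C_{y})$ of $S'_{y}$ is finite free over $k[t]$, where $t=s^{d}/y$. Hence $B_{1}=B \otimes_{k} \cO(C_{y})$ is coherent. The ring $B'_{y}$ is flat over $B_{1}$, and $IB'_{y}$ is generated by the elements $f_{l}/y^{2j_{0}}$ of $B_{1}$. Colons by finitely generated ideals commute with flat base change. So $IB'_{y}:(x_{1}^{\nu},\ldots,x_{n+1}^{\nu})$ is finitely generated, again contrary to Theorem~\ref{non-coherent}.
\end{proof}

\begin{Example}
\label{segre}
Let $E$ be an elliptic curve with origin $0$, let $X=E \times \PP^{n-1}$, and let $L=\cO_{E}(3 \cdot 0) \boxtimes \cO(1)$. Then $S$ is the Segre product of the ring of a plane cubic with a polynomial ring. The completion $\widehat{S}[[y_{1},y_{2}]]$ is a normal domain of dimension $n+3$ with no coherent big Cohen-Macaulay algebra. It does have a small Cohen-Macaulay module. Indeed, if $\cF$ is the pullback of a non-trivial line bundle of degree zero on $E$, then the K\"unneth formula gives $H^{j}(X,\cF \otimes L^{i})=0$ for $0<j<n$ and all $i$.

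Now let $k$ have characteristic $p$, and lift $E$ to the ring $\Lambda$ of Witt vectors of $k$. The same construction over $\Lambda$ gives a complete local ring $A$, flat over $\Lambda$, with $A/pA=\widehat{S}[[y_{1},y_{2}]]$. So $A$ is a normal domain of mixed characteristic and dimension $n+4$. If $A$ had a coherent big Cohen-Macaulay algebra $B$, we could take it to be balanced, and then $B/pB$ would be one for $A/pA$. Hence $A$ has none.
\end{Example}

A complete local domain of dimension at most two has a Noetherian big Cohen-Macaulay algebra, namely its normalization. This leaves the following.

\begin{Question}
Does every complete local domain of dimension three or four have a coherent big Cohen-Macaulay algebra?
\end{Question}

By Main Theorem~\ref{main-1}(2), a positive answer in dimension three would require coherent rings whose polynomial rings are not coherent.

\section{Closure operations and localization}

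In this section we apply the same example to the localization problem.

\begin{proof}[Proof of Main Theorem~\ref{main-2}]
In equal characteristic, take $A=R_{\fm}$, with $\fp,I,z$ as in Discussions~\ref{rings} and~\ref{ideal}. By Lemma~\ref{balanced}(1), we may replace $B$ and $B'$ by their completions and assume that they are balanced. This does not change $B'/\fp^{j}B'$.

For $(1)$, the ring $A_{\fp}$ is module-finite over $T_{(\ux,s)}$. So $B'$ is an $R_{y}$-algebra that is flat over $T$. Proposition~\ref{divisible} shows that $z \in IB'+s^{j}B'$ for all $j$.

For $(2)$, suppose that $gz \in IB$ with $g \in A \setminus \fp$. Since $A/\fp$ is a one-dimensional local domain, some multiple of $g$ is congruent to a power of $y$ modulo $\fp$. This contradicts Corollary~\ref{non-membership}.

For mixed characteristic, take $n=2$ in Example~\ref{segre}. The curve $C$ then projects isomorphically onto $E$, and we let $o$ be the origin. The section rings $S$ and $S'$ both lift to $\Lambda$. Thus $R_{\fm}=A/pA$ for a normal local domain $A$ that is flat and essentially of finite type over $\Lambda$. Take the inverse images of $\fp$ and $I$ in $A$, and any lift of $z$. After completing $B$ and $B'$ and reducing modulo $p$, both assertions follow from the case just proved.
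\end{proof}

\begin{Definition}
A \textit{big Cohen-Macaulay closure} on a Noetherian local ring $A$ is an operation $J \mapsto J^{\mathrm{cl}}$ from ideals to ideals of the form $J^{\mathrm{cl}}=\bigcup_{B}(JB \cap A)$, where $B$ runs through a non-empty class of big Cohen-Macaulay $A$-algebras.
\end{Definition}

For excellent normal local domains of prime characteristic, plus closure is of this form by~\cite{HH1}. So is tight closure, by (\cite{Ho}, Theorem 11.1) and the existence of completely stable test elements~\cite{HH2}. Plus closure commutes with localization, while tight closure satisfies $J^{*}=\bigcap_{j}(J+\fm^{j})^{*}$ for the maximal ideal $\fm$. These two properties cannot be combined.

\begin{Corollary}
\label{no-go}
Let $A,\fp,I$ be as in Main Theorem~\ref{main-2}, in any characteristic. Choose arbitrary big Cohen-Macaulay closures on $A$ and on $A_{\fp}$. Then at least one of the equalities
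$$
I^{\mathrm{cl}}A_{\fp}=(IA_{\fp})^{\mathrm{cl}}, \qquad (IA_{\fp})^{\mathrm{cl}}=\bigcap_{j>0}(IA_{\fp}+\fp^{j}A_{\fp})^{\mathrm{cl}}
$$
is false.
\end{Corollary}

\begin{proof}
The element $z$ lies in the intersection, and it does not lie in $I^{\mathrm{cl}}A_{\fp}$.
\end{proof}

\begin{Corollary}
In characteristic $p$ and in mixed characteristic $(0,p)$, there is an excellent normal local domain $(A',\fn)$ with an ideal $J$ such that $J^{+} \ne \bigcap_{j}(J+\fn^{j})^{+}$.
\end{Corollary}

\begin{proof}
Take $A'=A_{\fp}$ and $J=IA_{\fp}$, and note that $(A_{\fp})^{+}=(A^{+})_{\fp}$. In characteristic $p$, apply Corollary~\ref{no-go}. In mixed characteristic, $A^{+}/pA^{+}$ and its localization at $\fp$ are big Cohen-Macaulay algebras over $A/pA$ and $A'/pA'$ by Bhatt's theorem~\cite{Bh2}. Since $p \in I$, we may apply Main Theorem~\ref{main-2} to $A/pA=R_{\fm}$.
\end{proof}

Our last example concerns the tight closure of Hochster and Huneke for affine algebras over a field $k$ of characteristic zero~\cite{HH3}. An element lies in $J^{*}$ if, for a model over a sufficiently large finitely generated subring of $k$, it lies in the tight closure of $J$ in all closed fibers over a dense open set.

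\begin{Example}[Tight closure in characteristic zero does not localize]
Let $k$ have characteristic zero, and let $R,I,z$ be as in Section 3. We claim that $z \in (IR_{y})^{*}$, but $y^{c}z \notin I^{*}$ for all $c$. Hence $(IR_{y})^{*} \ne I^{*}R_{y}$.

The data of Discussions~\ref{rings} and~\ref{ideal} spread out over a finitely generated subring of $k$. Over a dense open set, the formation of $R$ commutes with base change, and all the conditions imposed on the data hold in the geometric fibers. Tight closure membership in a closed fiber can be tested in the geometric fiber, by expanding the multiplier in a basis of the algebraic closure of the residue field. So it suffices to check the two assertions over an algebraically closed field of characteristic $p$.

If $y^{c}z \in I^{*}$, then the same holds in the complete local domain $\widehat{R_{\fm}}$. By (\cite{Ho}, Theorem 11.1), $y^{c}z \in IB$ for a balanced big Cohen-Macaulay algebra $B$. Corollary~\ref{non-membership} excludes this.

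For the other assertion, choose $i$ so that $H^{1}(X,L^{i} \otimes \cF)=0$ for all algebraically trivial line bundles $\cF$. This is possible because they form a bounded family. Let $q$ be a power of $p$. The $q$-th powers of local liftings of $\varepsilon$ glue to a section $\varepsilon^{q}$ of $P^{q}$ modulo $s^{q}$. By the choice of $i$, the section $x_{1}^{i}\varepsilon^{q}$ lifts to a section $\sigma$ of $P^{q}(i,0)$ on $X \times C_{y}$. Write $\sigma p_{l}^{q}=x_{1}^{i}h_{l}^{q}+s^{q}b_{l}$ with $b_{l} \in R_{y}$. Then
$$
0=\sigma p_{2}^{q}f_{1}^{q}-\sigma p_{1}^{q}f_{2}^{q}=s^{q}(x_{1}^{i}z^{q}+b_{2}f_{1}^{q}-b_{1}f_{2}^{q}).
$$
Thus $x_{1}^{i}z^{q} \in I^{[q]}R_{y}$ for all $q$, and $z \in (IR_{y})^{*}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AH}
I. M. Aberbach and M. Hochster, \emph{Finite Tor dimension and failure of coherence in absolute integral closures}, J. Pure Appl. Algebra \textbf{122} (1997), 171--184.

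\bibitem{An}
Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.

\bibitem{As}
M. Asgharzadeh, \emph{Regular models for $F$-coherent rings}, arXiv:2611.30705.

\bibitem{Bh1}
B. Bhatt, \emph{On the non-existence of small Cohen-Macaulay algebras}, J. Algebra \textbf{411} (2014), 1--11.

\bibitem{Bh2}
B. Bhatt, \emph{Cohen-Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{Br}
H. Brenner, \emph{Irrational Hilbert-Kunz multiplicities}, arXiv:1305.5873.

\bibitem{BM}
H. Brenner and P. Monsky, \emph{Tight closure does not commute with localization}, Ann. of Math. \textbf{171} (2010), 571--588.

\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Glaz}
S. Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. \textbf{1371}, Springer, 1989.

\bibitem{EGA}
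A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{Gr}
A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{Ho}
M. Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem{HH1}
M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem{HH2}
M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem{HH3}
M. Hochster and C. Huneke, \emph{Tight closure in equal characteristic zero}, preprint.

\bibitem{Mu}
D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{OA}
OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint (2026), github.com/openai/math.

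\bibitem{Pa}
S. Patankar, \emph{Coherence of absolute integral closures}, arXiv:2107.14743.

\bibitem{Sh}
K. Shimomoto, \emph{$F$-coherent rings with applications to tight closure theory}, arXiv:0908.0630.

\bibitem{Si}
A. Simpson, \emph{The perfection can be a non-coherent GCD domain}, arXiv:2401.00803.

\end{thebibliography}

\end{document}
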